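\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\begin{document}
\title[Boundary points and volume of IP-polytopes]{On the boundary lattice points and\\ the volume of IP-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B20 (Primary); 14M25, 11H06 (Secondary)}
\begin{abstract}
Kasprzyk, Kreuzer and Nill bounded the number of boundary lattice points and the volume of a lattice polygon with the origin in its interior in terms of its maximal local index $k\geq2$. The optimal form of both bounds is obtained in every dimension $d$ and for every $k\geq2$. Unless $d=k=2$, a simplex of Lagarias and Ziegler is the only maximiser. The bounds are also proved under the weaker hypothesis that the order is at most $k$: in all cases for the volume, and for all but eight pairs $(d,k)$ for the boundary points.
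\end{abstract}
\maketitle

\section{Introduction}
Classifications of singular toric Fano varieties begin with bounds on the size of the corresponding lattice polytopes. We determine the best possible bounds on their volume and on their number of boundary lattice points.

Let $N=\Z^d$, with dual lattice $M$. An \emph{IP-polytope} is a $d$-dimensional lattice polytope $Q$ with $\0\in Q^\circ$. We write $\vol$ for the Euclidean volume and $\Vol=d!\vol$ for the normalised volume. If $\eta_F\in M$ is the primitive outer normal of a facet $F$, then $l_F:=\langle\eta_F,F\rangle$ is the \emph{local index} of $F$. We use two invariants from~\cite{KKN10}:
\begin{itemize}
\item the \emph{maximal local index} $m_Q$, which is the largest of the $l_F$;
\item the \emph{order} $o_Q$, which is the least positive integer $k$ with $(Q/k)^\circ\cap N=\{\0\}$.
\end{itemize}
Every non-zero lattice point pairs positively with some $\eta_F$, so $o_Q\leq m_Q$. If the vertices of $Q$ are primitive, then $o_Q\leq k$ says that the associated toric Fano variety is $1/k$-log canonical.

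For polygons with $m_Q=k\geq2$, Kasprzyk, Kreuzer and Nill~\cite[Theorem~1.1]{KKN10} showed:
\[|\partial Q\cap N|\leq4k^2+8k,\qquad\Vol(Q)\leq4k^3+8k^2.\]
To state the optimal bounds, set $k_1:=k$, $k_{i+1}:=k_i(k_i+1)$, and $s_i:=k_i+1$. The $s_i$ are pairwise coprime, $k_{j+1}=ks_1\cdots s_j$, and $\sum_{i\leq j}1/s_i=1/k-1/k_{j+1}$. With $\1:=(1,\ldots,1)$, consider the simplex of Lagarias and Ziegler~\cite{LZ91}:
\[S(d,k):=\conv\{\0,s_1e_1,\ldots,s_{d-1}e_{d-1},2k_de_d\}-k\1.\]
All of its facets have local index $k$.

\begin{theorem}\label{thm:index}
Let $d,k\geq2$ and let $Q$ be a $d$-dimensional IP-polytope with $m_Q\leq k$. Then:
\[|\partial Q\cap N|\leq|\partial S(d,k)\cap N|,\qquad\Vol(Q)\leq\Vol(S(d,k))=2k_d^2/k.\]
Unless $d=k=2$, equality in either bound forces $Q$ to be unimodularly equivalent to $S(d,k)$.
\end{theorem}

For $d=2$ the two bounds are $2(k+1)^2$ and $2k(k+1)^2$. When $k=2$ they are also attained by the triangle $\conv\{(-2,-2),(4,-2),(-2,4)\}$. For $d=3$, Pick's formula on the facets gives:
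\begin{equation}\label{eq:three}
|\partial S(3,k)\cap N|=\Vol(S(3,k))/2k+2=(k+1)^2(k^2+k+1)^2+2.
\end{equation}

Most of our work goes into replacing the maximal local index by the order. Let:
\[\mathcal E:=\{(3,2),(3,3),(3,4),(4,2),(4,3),(5,2),(6,2),(7,2)\}.\]

\begin{theorem}\label{thm:order}
Let $d,k\geq2$ and assume only that $o_Q\leq k$. Then the assertions of Theorem~\ref{thm:index} about the volume hold. Those about the boundary points hold whenever $(d,k)\notin\mathcal E$.
\end{theorem}

General volume bounds in terms of the order were given in~\cite{LZ91,Pik01}, but they are far from sharp. Bohnert~\cite{Boh23} proved the volume bound of Theorem~\ref{thm:order} for $d=2$, answering a question from~\cite{KKN10}. Under the stronger hypothesis $m_Q\leq k$, the volume bound can also be deduced by duality from the work of Zou~\cite{Zou24}. The new points are therefore the count of boundary points, and the volume bound in terms of the order for $d\geq3$. Sharp volume bounds for simplices of given Gorenstein index are due to B\"auerle~\cite{Bau23}. We do not consider $k=1$, for which see~\cite{AKN15,BKN16,LTTZ26}.

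The number of boundary points is not monotone under inclusion, and it is not controlled sharply by the volume. In Sections~\ref{sec:compression} and~\ref{sec:volume} we prove the volume bound together with a gap: a polytope of nearly maximal volume has a \emph{thin} direction. In Section~\ref{sec:thin} we use this gap repeatedly to recover $S(d,k)$ one coordinate at a time. Theorem~\ref{thm:order} is proved in Section~\ref{sec:order}, and Theorem~\ref{thm:index} in Section~\ref{sec:index}.

\section{The compression method}\label{sec:compression}
Here we replace a convex body by a down-closed one, whose lattice points are easier to control. The operation is Blaschke's shaking, which has been applied to lattice point problems in~\cite{FL22,WX26a}.

Let $G\subset\R^n$ be compact and convex. Write $L(G):=|G\cap\Z^n|$ and $b(G):=L(G)-L(G^\circ)$. For $I\subset[n]:=\{1,\ldots,n\}$ let $G_I$ be the projection of $G$ to the coordinates in $I$. Form $C_iG$ by sliding each chord parallel to $e_i$ along its line until its lower end has $i$th coordinate zero, and put $\Delta(G):=C_1\cdots C_nG$. This operation preserves inclusions and commutes with dilations.

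\begin{lemma}\label{lem:compress}
The set $\Delta=\Delta(G)$ is convex and down-closed in $\R^n_{\geq0}$. Moreover:
\begin{enumerate}
\item $L(\Delta)\geq L(G)$ and $L(\Delta^\circ)\leq L(G^\circ)$, so that $b(\Delta)\geq b(G)$;
\item $\Vol(\Delta_{[j]})=\Vol(G_{[j]})$, and $a_j:=\max\{a:ae_j\in\Delta\}$ is the length of the longest chord of $G_{[j]}$ parallel to $e_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Chord length is concave in the remaining coordinates, so $C_i$ preserves convexity. It also preserves volume, and being down-closed in any given coordinate. Among closed intervals of a fixed length, the one starting at $0$ contains the most integers and its interior the fewest. This gives~(1).

The $C_i$ with $i>j$ leave $G_{[j]}$ unchanged and turn it into the slice $p_{j+1}=\cdots=p_n=0$. Hence $\Delta_{[j]}=\Delta(G_{[j]})$. Since $C_1,\ldots,C_{j-1}$ preserve the $j$th coordinate,~(2) follows.
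\end{proof}

Call a lattice basis \emph{reduced} for a convex body $K$ if, for every $j$, no chord of $K_{[j]}$ in a lattice direction has lattice length greater than $a_j$ (cf.~\cite{LS92}). One obtains such a basis by choosing $e_n,e_{n-1},\ldots$ in turn. In a reduced basis:
\begin{equation}\label{eq:reduced}
\Vol(K_{[j]})\leq j!\,a_j^j,\qquad a_{j-1}\leq2a_j.
\end{equation}
The first inequality holds because the translates of $K_{[j]}^\circ$ by $a_j\Z^j$ are disjoint. For the second, use the norm with unit ball $K_{[j]}-K_{[j]}$. Some $e_{j-1}+ce_j$ has norm $1/a_{j-1}$, and rounding $c$ gives $1/a_j\leq1/a_{j-1}+1/(2a_j)$.

We always take $K$ in a reduced basis, and let $\lambda_K$ be the least $\lambda\geq1$ with $\1\in\lambda\Delta(K)$.

\begin{lemma}\label{lem:count}
Let $r\geq1$ and let $G\subset rK$ be compact and convex. Then:
\[L(G)\leq(r+1)^n\vol(\lambda_KK),\qquad b(G)\leq\big((r+1)^n-(r-1)^n\big)\vol(\lambda_KK).\]
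\end{lemma}
\begin{proof}
Put $D:=\lambda_K\Delta(K)$, so that $[0,1]^n\subset D$ and $\Delta(G)\subset rD$. For $p\in rD\cap\Z^n$ the cube $p+[0,1]^n$ lies in $(r+1)D$. This gives the first bound.

The lattice points of $\Delta(G)$ on a line with direction $\1$ are $p,p+\1,\ldots$, where $\min p_i=0$. All but the first and the last are interior. So $b(G)$ is at most the number of $p\in rD\cap\Z^n$ with $\min p_i\leq1$. The cubes at these points do not overlap the subset $2\cdot\1+(r-1)D$ of $(r+1)D$.
\end{proof}

Next we bound the volume of a body whose projections are all large. Arguments based on volumes of projections go back to Kannan and Lov\'asz~\cite{KL88} (see also~\cite{WX26b}); we need one that is exact for rapidly growing thresholds. Fix real numbers $\tau_1\geq1$ and $\tau_i\geq2(i+1)$ for $i\geq2$. Starting from $\sigma_0=X_0=1$, define:
\[\sigma_i:=\frac{\sigma_{i-1}}{\tau_i+1},\quad x_i:=\sigma_{i-1}-\sigma_i=\tau_i\sigma_i,\quad X_i:=\frac1{x_1\cdots x_i},\quad W_i:=\frac{2X_{i-1}}{\sigma_{i-1}}.\]
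Write $Y(\tau):=(\tau+1)^2/\tau$, which is increasing for $\tau\geq1$. Then $x_i/x_{i+1}>\tau_i$, $W_i\geq X_i$, and $W_{i+1}=W_iY(\tau_i)/\sigma_{i-1}$. If primes refer to the shifted sequence $\tau_{m+1},\tau_{m+2},\ldots$, then:
\begin{equation}\label{eq:shift}
X_{m+i}=X_m\sigma_m^{-i}X'_i,\qquad W_{m+i}=X_m\sigma_m^{-i}W'_i.
\end{equation}
The first part of the next lemma is the majorisation argument of~\cite{Sou05}.

\begin{lemma}\label{lem:major}
Let $z_1\geq\cdots\geq z_n\geq0$.
\begin{enumerate}
\item If $w_1,\ldots,w_n>0$ and $\sum_{i\geq j}z_i\geq\sum_{i\geq j}w_i$ for all $j$, then $\prod z_i\geq\prod w_i$. The conclusion is strict if the hypothesis is strict for $j=1$.
\item Let $0\leq m<n$ and $g:=n-m$. Suppose that $\sum z_i\geq1$, that $z_{m+1}=\cdots=z_n$, and that $z_1+\cdots+z_r\leq1-\sigma_r$ for $r\leq m$. Then $2^g/\prod z_i\leq W_n$, except possibly when $m=0$ and $n\in\{2,3\}$.
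\end{enumerate}
\end{lemma}
\begin{proof}
(1) With $1/z_0:=0$, summation by parts gives:
\[\sum_i\log\frac{w_i}{z_i}\leq\sum_i\frac{w_i-z_i}{z_i}=\sum_j\Big(\frac1{z_j}-\frac1{z_{j-1}}\Big)\sum_{i\geq j}(w_i-z_i)\leq0.\]

(2) Apply~(1) to $w=(x_1,\ldots,x_m,\sigma_m/g,\ldots,\sigma_m/g)$. By~\eqref{eq:shift} it remains to see that $(2g)^g\leq W'_g$. For $g=1$ this is an equality. For $g=2,3$ we have $m\geq1$, so $\tau'_1\geq6$, and hence $W'_2>16$ and $W'_3>216$. In every case $W'_3\geq128$ and $W'_4\geq128\cdot140>8^4$. From then on, raising $g$ by one multiplies $(2g)^g$ by less than $6(g+1)$, and $W'_g$ by more.
\end{proof}

The sequence is \emph{admissible in dimension $n$} if $x_1\geq2x_2$, and in addition $W_2\geq9$ when $n=2$ and $W_3\geq216$ when $n=3$. All of this holds if $\tau_1\geq2$.

\begin{proposition}\label{prop:large}
Let the sequence be admissible in dimension $n$. Let $K\subset\R^n$ be a convex body such that $\Delta=\Delta(K)$ has at most one interior lattice point and $\Vol(K_{[j]})\geq X_j$ for $1\leq j<n$. Then $\Vol(K)\leq W_n$.
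\end{proposition}
\begin{proof}
Suppose that $\Vol(K)>W_n$, so that $\Vol(K_{[j]})\geq X_j$ for $j=n$ too. Since $x_1/x_i\geq i$, equation~\eqref{eq:reduced} gives $a_j\geq1/x_1$ for all $j$.

Call $y\in\R^n_{\geq0}$ \emph{valid} if $\langle y,p\rangle\leq1$ on $\Delta$. We claim that any $r<n$ coordinates of a valid $y$ sum to at most $1-\sigma_r$. For $r=1$ this follows from $y_j\leq1/a_j$. Let $r\geq2$ be the first value for which the claim fails, and let $I$ index the $r$ largest coordinates. Their tail sums strictly exceed those of $x_1,\ldots,x_r$. Thus $a_i\leq1/y_i<1/x_r$ for $i\in I$, and Lemma~\ref{lem:major}(1) gives $\Vol(\Delta_I)\leq1/\prod_Iy_i<X_r$. In particular $I\neq[r]$, so $\max I=r+h$ with $h\geq1$.

The $\nu$th largest element $i$ of $[r+h]\setminus I$ lies at most $\nu$ steps below an element of $I$, so $a_i<2^\nu/x_r$ by~\eqref{eq:reduced}. Also $x_r/x_{r+\nu}\geq\tau_r\cdots\tau_{r+\nu-1}\geq2^\nu(r+\nu)$. As $\Delta_{[r+h]}$ lies in the product of $\Delta_I$ with the remaining intervals $[0,a_i]$, we get:
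\[X_{r+h}\leq\Vol(\Delta_{[r+h]})<X_r\prod_{\nu=1}^h\frac{2^\nu(r+\nu)}{x_r}\leq X_{r+h}.\]
This contradiction proves the claim.

If $\1\notin\Delta^\circ$ then some valid $y$ has $\sum y_i\geq1$. Lemma~\ref{lem:major}(2) with $g=1$ gives $\Vol(K)\leq1/\prod y_i\leq W_n$. So $\1\in\Delta^\circ$. Let $c$ maximise $\prod c_i$ on $\Delta\cap(\1+\R^n_{\geq0})$. Then $c\neq\1$, and $c_i\leq2$ because $\1+e_i\notin\Delta^\circ$. By the Kuhn--Tucker conditions, $\Delta$ has an outer normal $y$ at $c$ with $c_iy_i\geq\omega>0$ for all $i$, and with equality for the $g$ indices at which $c_i>1$. Scale $y$ so that $\langle y,c\rangle=1$. By the claim, Lemma~\ref{lem:major}(2) applies to the sorted numbers $z_i=c_iy_i$. Hence:
\[\Vol(K)\leq1/\textstyle\prod y_i\leq2^g/\prod z_i\leq W_n,\]
unless $g=n\in\{2,3\}$. If $g=n=3$ then $2^g/\prod z_i=216\leq W_3$.

Finally let $n=2$. Let $\alpha,\beta$ be maximal with $(\alpha,1),(1,\beta)\in\Delta$. By symmetry assume that $1<\alpha\leq\beta\leq2$. Take a supporting line $p_2=\beta(1+\kappa(1-p_1))$ at $(1,\beta)$. Both axes of $\Delta$ have length at least $1+1/\tau_1$, so $0\leq\kappa\leq\tau_1$. If $\kappa\geq1$ then $\Vol(\Delta)\leq\beta Y(\kappa)\leq W_2$. If $\kappa<1$, the part of $\Delta$ with $p_1\leq2$ has area at most $2\beta\leq4$. The rest lies below the line through $(1,\beta)$ and $(\alpha,1)$, whose slope is at most $-1$, and so has area at most $1/2$. Thus $\Vol(\Delta)\leq9\leq W_2$.
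\end{proof}

\section{Bounding the volume}\label{sec:volume}
We now bring in the arithmetic of the vertices. It enters through a Berwald-type inequality, which allows us to pass from a polytope with a small projection to its central fibre.

\begin{lemma}\label{lem:fibre}
Let $K\subset\R^m\times\R^i$ be a convex body with $\0\in K^\circ$ whose projection $B\subset\R^m$ is a polytope, and let $K_0$ be the fibre over $\0$. Suppose that $\Vol(\conv(\0,F))\geq\sigma\Vol(B)$ for some $\sigma>0$ and all facets $F$ of $B$. Then:
\[\Vol(K)\leq\sigma^{-i}\Vol(B)\Vol(K_0).\]
\end{lemma}
\begin{proof}
By Brunn's theorem, the fibre over $p$ has volume at most $\ell(p)^i\vol(K_0)$ for some affine function $\ell\geq0$ on $B$ with $\ell(\0)=1$. Any such $\ell$ is a convex combination of those that vanish on a facet. So it suffices to show that, when $\ell$ vanishes on $F$, the mean of $\ell^i$ over $B$ is at most $\sigma^{-i}/\binom{m+i}{i}$.

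Let $\varphi$ be the probability density of $\ell$ on $B$, with support $[0,w]$. Then $\varphi(0)\geq m\sigma$. Also $w\leq1/\sigma$, since $B$ contains a pyramid over $F$ of height $w$. Compare $\varphi$ with the density $\varphi_0(h):=m\sigma(1-\sigma h)^{m-1}$ on $[0,1/\sigma]$. On $[0,w]$ the function $\varphi^{1/(m-1)}$ is concave (for $m=1$, $\varphi$ is constant). So for some $h_0$ we have $\varphi\geq\varphi_0$ before $h_0$ and $\varphi\leq\varphi_0$ after it. Therefore $\int h^i\varphi\leq\int h^i\varphi_0=\sigma^{-i}/\binom{m+i}{i}$.
\end{proof}

Let $t\geq2$ be an integer and let $1\leq\tau\leq t$. The \emph{$(t,\tau)$-sequence} is defined by $\tau_1:=\tau$ and $\tau_{i+1}:=t^{i+1}X_i$. Since $\sigma_iX_i=X_{i-1}/\tau_i$, it satisfies:
\begin{equation}\label{eq:sigma}
\sigma_1X_1=1/\tau,\qquad\sigma_iX_i=t^{-i}\quad(i\geq2).
\end{equation}
Thus $\tau_2=t^2(1+1/\tau)\geq6$ and $\tau_3=t^3Y(\tau)+t(\tau+1)$. For $i\geq3$ we get $\tau_{i+1}=\tau_i(\tau_i+1)$ and $W_i=2\tau_i^2/t^{i+1}$. When $\tau=t$ the sequence is $t_1=t$, $t_{i+1}=t_i(t_i+1)$, and $W_n/n!$ equals $v_n(t):=\vol(S(n,t)/t)$. In general, for $n\geq2$:
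\begin{equation}\label{eq:gap}
W_n/n!\leq\theta^{2^{n-2}}v_n(t),\qquad\text{where }\theta:=Y(\tau)/Y(t).
\end{equation}
This is an equality for $n=2$. For $n\geq3$, note that $(\tau_3+1)/Y(\tau)$ increases with $\tau$, so $(\tau_3+1)/(t_3+1)\leq\theta$. The ratio $(\tau_{i+1}+1)/(\tau_i+1)^2$ increases with $\tau_i$. By induction, $\tau_n/t_n\leq(\tau_n+1)/(t_n+1)\leq\theta^{2^{n-3}}$.

We call $K$ \emph{$t$-thin} if $u(K)\subset[-1,1/t]$ for some non-zero integral linear form $u$.

\begin{proposition}\label{prop:gap}
Let $n\geq2$ and $t/2\leq\tau\leq t$, and let the $(t,\tau)$-sequence be admissible in dimension $n$. Let $K\subset\R^n$ be a polytope with $K^\circ\cap\Z^n=\{\0\}$. Suppose that each vertex lies in $D^{-1}\Z^n$ for some positive integer $D$ with $D=t$ or $D\leq\tau$. If $\tau<t$, suppose also that $K$ is not $t$-thin. Then:
\[\vol(\lambda_KK)\leq\theta^{2^{n-2}}v_n(t).\]
\end{proposition}
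\begin{proof}
Write $\lambda=\lambda_K$. By~\eqref{eq:gap} it is enough to prove that $\Vol(\lambda K)\leq W_n$. The body $\Delta(\lambda K)$ has at most one interior lattice point: use Lemma~\ref{lem:compress} if $\lambda=1$, and the definition of $\lambda$ otherwise. So Proposition~\ref{prop:large} applies to $\lambda K$, unless some surjection $\Z^n\to\Z^m$ with $1\leq m<n$ maps $K$ to a polytope $B$ with $\Vol(\lambda B)<X_m$. Choose such a surjection with $m$ maximal.

We claim that $\Vol(\conv(\0,F))\geq\sigma_mX_m$ for each facet $F$ of $B$. For $m\geq2$ this follows from~\eqref{eq:sigma}, since a non-zero determinant of $m$ vertices is at least $t^{-m}$ in absolute value. For $m=1$ let $B=[-\alpha,\beta]$, so that $\alpha+\beta<1+1/\tau$. If $\beta<1/\tau$, then $\beta=1/t$ and $\tau<t$. As $K$ is not $t$-thin, $\alpha\geq1+1/t$, which gives the contradiction $\alpha+\beta\geq1+2/t\geq1+1/\tau$. The same argument applies to $\alpha$.

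Let $G$ be the fibre of $K$ over $\0$, in a reduced basis. It has exactly one interior lattice point. For $1\leq i\leq n-m$, the polytope $G_{[i]}$ is the central fibre of a lattice projection $K'$ of $K$ which has dimension $m+i$ and lies over $B$. Lemma~\ref{lem:fibre} with $\sigma=\lambda^m\sigma_m$ gives:
\[\Vol(\lambda K')\leq\lambda^{i-mi}X_m\sigma_m^{-i}\Vol(G_{[i]})\leq X_m\sigma_m^{-i}\Vol(G_{[i]}).\]
For $i<n-m$, the maximality of $m$ and~\eqref{eq:shift} imply that $\Vol(G_{[i]})\geq X'_i$. The shifted sequence is admissible, so $\Vol(G)\leq W'_{n-m}$ by Proposition~\ref{prop:large}. Taking $i=n-m$ now gives $\Vol(\lambda K)\leq W_n$.
\end{proof}

Taking $K=Q/k$ and $\tau=t=k$, and using Lemma~\ref{lem:count}, we obtain:

\begin{corollary}\label{cor:volume}
If $d,k\geq2$ and $o_Q\leq k$, then:
\[\Vol(Q)\leq2k_d^2/k,\qquad L(Q)\leq(1+1/k)^d\vol(S(d,k)).\]
\end{corollary}

\section{Polytopes with a thin direction}\label{sec:thin}
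Fix $d,k\geq2$ and write $S:=S(d,k)$. In this section we prove both bounds, with their equality cases, when $Q/k$ is $k$-thin.

We shall need the following lower bound, valid for $d\geq3$:
\begin{equation}\label{eq:lower}
b(S)\geq1+d\Big(\frac1{s_1}+\frac1{s_2}\Big)\vol(S)>\frac{20d}{21k}\vol(S).
\end{equation}
To see it, slice $S+k\1$ by fixing $(p_1,p_2)=(h,0)$ or $(0,h)$. These slices lie in the boundary. They are down-closed, so each has at least as many lattice points as its volume $c(1-h/s_i)^{d-2}$, where $c=d(d-1)\vol(S)/(s_1s_2)$. By convexity, $\frac12+\sum_{h=1}^{s_i}(1-h/s_i)^{d-2}\geq s_i/(d-1)$. The vertex $s_1e_1$ supplies one more point.

The next construction is a mutation in the sense of~\cite{ACGK12}.

\begin{lemma}\label{lem:mutation}
Let $P\subset\R^{d-1}\times\R$ be a $d$-dimensional lattice polytope whose slices $P_h$ are non-empty exactly for $-a\leq h\leq1$, where $a\geq1$. Suppose that $\0\in E:=P_1$. Let $P'$ have slices $P_h+|h|E$ for $-a\leq h\leq0$, and $(1-h)P_0$ for $0\leq h\leq1$. Then $P'$ is a lattice polytope with $b(P')\geq b(P)$ and $\Vol(P')\geq\Vol(P)$. Both inequalities are strict if $a\geq2$ and $E\neq\{\0\}$.
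\end{lemma}
\begin{proof}
For $0\leq h\leq1$ we have $P_h=(1-h)P_0+hE$. So, writing $H$ for support functions, $H_{P'_h}=H_{P_h}-hH_E$ for all $h$. This is concave in $h$, hence $P'$ is convex, and $H_{P'}(u,c)=H_P(u,c-H_E(u))$. It follows that $P'$ is the convex hull of $(\0,1)$ and the lattice points $(z+|h|\epsilon,h)$, where $(z,h)$ is a vertex of $P$ with $h\leq0$ and $\epsilon$ is a vertex of $E$.

Let $h$ be an integer with $-a<h<0$. For each lattice point $z\in\partial P_h$ choose an outer normal, and let $\epsilon(z)$ be the lexicographically largest vertex of $E$ maximising it. Then $z+|h|\epsilon(z)\in\partial P'_h$. If $z$ and $z'$ have the same image, then both $\epsilon(z)$ and $\epsilon(z')$ maximise both normals, so they coincide and $z=z'$. Thus $b(P'_h)\geq b(P_h)$. For the two extreme slices, the sumset bound $|X+X'|\geq|X|+|X'|-1$ gives $L(P'_{-a})\geq L(P_{-a})+a(L(E)-1)$, while $L(E)-1$ points are lost at height one. This proves the claims about $b$.

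For $0\leq h\leq1$ the slice $P_{-h}$ contains a translate of $(1-h)P_0$. By monotonicity of mixed volumes, the volume gained at height $-h$ is at least the volume lost at height $h$. If $a\geq2$ and $E\neq\{\0\}$, there is a further gain below height $-1$.
\end{proof}

For $0\leq j<d$ put $t:=k_{j+1}$ and $n:=d-j$. For $p\in\R^j$ and $K\subset\R^n$ define:
\begin{gather*}
\rho(p)=\rho_j(p):=t\Big(1-\sum_{i\leq j}p_i/s_i\Big),\qquad T_j:=\{p\in\R^j_{\geq0}:\rho(p)\geq0\},\\
J_j(K):=\{(p,z):p\in T_j,\ z\in\rho(p)K\}.
\end{gather*}
The affine function $\rho$ is integral, and $\rho(k\1)=k$. The map $(p,z)\mapsto(p,z+\rho(p)\1)$ identifies $J_j(S(n,t)/t)$ with $S+k\1$.

A \emph{pair of level $j$} consists of a $d$-dimensional lattice polytope $P$ and a polytope $K\subset\R^n$ with $K^\circ\cap\Z^n=\{\0\}$, such that:
\[\{(s_ie_i,\0):i\leq j\}\cup\big(\{k\1\}\times kK\big)\subset P\subset J_j(K).\]
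In this situation $K$ is the convex hull of the points $z/\rho(p)$, where $(p,z)$ runs over the vertices of $P$ with $\rho(p)>0$. For $j\geq1$, each such $\rho(p)$ is either $t$ or at most $t-t/s_j=k_j^2$.

Let $j\geq1$. Denote by $I$ the set of interior lattice points of $T_j$, and by $A$ the set of its boundary lattice points with $\rho>0$. Since the $s_i$ are pairwise coprime, the only other lattice points of $T_j$ are the $j$ vertices $s_ie_i$.

\begin{lemma}\label{lem:fibres}
Let $(P,K)$ be a pair of level $j\geq1$. Let $f,g$ be positive functions, with $f$ strictly increasing. Suppose that $L(G)\leq f(r)$ and $b(G)\leq g(r)$ for all integers $r\geq1$ and all compact convex $G\subset rK$. Then:
\[b(P)\leq j+\sum_{p\in A}f(\rho(p))+\sum_{p\in I}g(\rho(p)).\]
If equality holds, then the fibre of $P$ over $\0$ has $f(t)$ lattice points.
\end{lemma}
\begin{proof}
Let $B\subset T_j$ be the projection of $P$. Each $s_ie_i$ contributes one boundary point. Any other lattice point $p\in B$ contributes at most $f(\rho(p))$, and at most $g(\rho(p))$ if $p\in B^\circ$. It remains to account for $p\in I\cap\partial B$.

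Take a non-constant affine function $\phi\geq0$ on $B$ with $\phi(p)=0$. Since $\phi(s_ie_i)\geq0$ and $p\in T_j^\circ$, we have $\phi(\0)<0$, and so $\phi$ is strictly increasing in every coordinate. Let $p^*\in A$ be obtained from $p$ by setting the first coordinate to zero. Then $p^*\notin B$, $\rho(p^*)>\rho(p)$, and $p\mapsto p^*$ is injective. We charge the fibre over $p$ to the unused term $f(\rho(p^*))$, which strictly exceeds its contribution.
\end{proof}

\begin{proposition}\label{prop:step}
Let $(P,K)$ be a pair of level $j$, where $1\leq j\leq d-2$. If $K$ is not $t$-thin, then $\Vol(P)<\Vol(S)$ and $b(P)<b(S)$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:gap} with $\tau=k_j^2$, and write $v:=v_n(t)$ and $\eta:=\theta^{2^{n-2}}<1$. Then $\Vol(P)\leq\Vol(J_j(K))\leq\eta\Vol(S)$. Expanding $Y$ shows that $1/\theta>\alpha:=(k_j+2)/(k_j+1)$ if $k_j\geq3$, while $1/\theta=98/75$ if $k_j=2$.

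By Lemmas~\ref{lem:count} and~\ref{lem:fibres} we have $b(P)\leq j+\eta vU$, where:
\[U:=\sum_A(\rho+1)^n+\sum_I\big((\rho+1)^n-(\rho-1)^n\big).\]
Put $\Sigma_h:=\sum_A\rho^h$. The fibres of $S+k\1$ are down-closed, so $b(S)\geq j+v\Sigma_n$. For $j=1$, where $\Sigma_n=t^n$, equation~\eqref{eq:lower} improves this to:
\begin{equation}\label{eq:levelone}
b(S)\geq1+(1+s_1/s_2)v\Sigma_n.
\end{equation}

We claim that, with $\delta:=t/k-1$:
\begin{equation}\label{eq:U}
U/\Sigma_n\leq(1+1/t)^d+2/\delta,
\end{equation}
and that for $j=1$ the exponent $d$ may be replaced by $n$. For $h\geq1$ we have $h(t/s_i)\rho(p)^{h-1}\leq\rho(p-e_i)^h-\rho(p)^h$. Multiply by $p_i$ and sum over the down-closed set $A$; the right-hand side sums to at most $\Sigma_h$. Since $t=\rho+\sum_itp_i/s_i$, this gives $ht\Sigma_{h-1}\leq(h+j)\Sigma_h$. Hence $\binom ni\Sigma_{n-i}\leq\binom dit^{-i}\Sigma_n$, which bounds the first sum in $U$. For $j=1$ that sum is just $(t+1)^n$. By convexity, each term of the second sum is at most $(2/\delta)((\rho+\delta)^n-\rho^n)$. As $\rho(p-\1)=\rho(p)+\delta$, these bounds telescope along lines with direction $\1$ to at most $2\Sigma_n/\delta$. The claim follows.

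Raising $n$ by one multiplies the right-hand side of~\eqref{eq:U} by at most $1+1/t$, and $1/\eta$ by more. So wherever we use~\eqref{eq:U}, it is enough to check the smallest $n$. There are four cases.

\begin{enumerate}
\item\underline{$j\geq2$ and $(j,k)\neq(2,2)$.} Here $k_j\geq j+2k+4$. Hence $(1+1/t)^{j+2}\leq1+(j+3)/t$ and $2/\delta\leq(2k+1)/t$. For $n=2$, the bound~\eqref{eq:U} is therefore at most $1+k_j/t=\alpha<1/\eta$.

\item\underline{$j=k=2$.} The values of $\rho$ are $6,12,\ldots,42,14,28$ on $A$, and $2,4,8,10,16,22$ on $I$. For $n=2$ we get $U/\Sigma_2=6697/6020<8/7=\alpha$. For $n\geq3$ use~\eqref{eq:U} and $(43/42)^5+1/10<\alpha^2$.

\item\underline{$j=1$ and $k\geq3$.} Let $n\geq3$ and put $\gamma:=1+1/t$. Then:
\[\alpha^3-\gamma^3\geq3\alpha\gamma(\alpha-\gamma)=\frac{3\gamma(k+2)(k-1)}{k(k+1)^2}>\frac2k=\frac2\delta.\]
Since $1+s_1/s_2>\alpha$, we conclude by~\eqref{eq:levelone} and~\eqref{eq:U}. For $n=2$ we have $\eta v=Y(k^2)$ and $U=(t+1)^2+2kt$. Thus:
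\[\frac{\eta vU}{(t+1)^2}\leq(k^2+2+k^{-2})\frac{(k+1)(k+2)}{k^2+k+2}\leq(k+1)^2,\]
and we conclude by~\eqref{eq:three}.

\item\underline{$j=1$ and $k=2$.} For $n\geq4$ use~\eqref{eq:U} and $(7/6)^4+1<(98/75)^4$. For $n=3$ we have $U=467$ and $\eta U<274<\frac{10}7\cdot216$, so~\eqref{eq:levelone} applies.

For $n=2$ we have $\eta v=25/4$. The terms with $\rho=6$ and $\rho=4$ account for at most $306$ and $100$ points. The fibre with $\rho=2$ is $2K$. Let $V:=\Vol(2K)\leq50/\lambda_K^2$, and let $a$ be the length of the shorter axis of $\Delta(2K)$, so that $2/\lambda_K\leq a\leq\sqrt V$. Count along lines parallel to the longer axis. The two extreme chords have total length at most $V/a\leq25$, so $b(2K)\leq V/a+2a+1$. Considering $a\leq4$ and $a>4$ separately gives $b(2K)\leq34$. Hence $b(P)\leq441<443=b(S)$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:thin}
Let $o_Q\leq k$ and suppose that $Q/k$ is $k$-thin. If $b(Q)\geq b(S)$ or $\Vol(Q)\geq\Vol(S)$, then $Q$ is unimodularly equivalent to $S$.
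\end{theorem}
\begin{proof}
Let $\Phi\in\{b,\Vol\}$ satisfy $\Phi(Q)\geq\Phi(S)$. Starting from the pair $(Q,Q/k)$ of level $0$, we construct pairs of every level without decreasing $\Phi$.

Let $(P,K)$ have level $j\leq d-2$, with $\Phi(P)\geq\Phi(S)$. By hypothesis or by Proposition~\ref{prop:step}, $u(K)\subset[-1,1/t]$ for some non-zero integral form $u$. Since $\0\in K^\circ$, some vertex $(p,z)$ of $P$ has $1\leq u(z)\leq\rho(p)/t$. This forces $p=\0$ and $u(z)=1$. Choose coordinates $z=(h,z')$ on $\Z^n$ in which $u=h$ and this vertex has $z'=\0$.

On $P$ we have $h\leq1$, with equality only over $p=\0$. Apply Lemma~\ref{lem:mutation} with height $h$ to obtain $P'$, and let $K':=K\cap\{h=0\}$. If $(p,h,z')\in P$ with $h\leq0$ and $\epsilon\in E$, then $(h,z')\in\rho_j(p)K$ and $(1,\epsilon)\in tK$. Consequently:
\[z'+|h|\epsilon\in(\rho_j(p)-th)K'.\]
Replace $h$ by the coordinate $p_{j+1}:=h+\rho_j(p)$. It is non-negative on $P'$, and $\rho_{j+1}=\rho_j-th$. So $P'\subset J_{j+1}(K')$. The top vertex of $P'$ becomes $(s_{j+1}e_{j+1},\0)$, and the slice $h=0$ is unchanged. Hence $(P',K')$ is a pair of level $j+1$.

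At level $d-1$ we have $K\subset[-1,1]$, so $P$ lies in $J_{d-1}([-1,1])$, which is a copy of $S$. If $\Phi=\Vol$, the two are equal. If $\Phi=b$, apply Lemma~\ref{lem:fibres} with $f(r)=2r+1$ and $g(r)=2$. The resulting bound is exactly $b(S)$, so $P$ contains $\{\0\}\times[-t,t]$, and again the two are equal.

In particular no mutation changed $\Phi$. Now work backwards. If $P'=J_{j+1}(K')$, then $h$ takes the value $-t\leq-2$ on $P'$. Lemma~\ref{lem:mutation} then gives $E=\{\0\}$, so $P=P'$. Thus every step was an affine unimodular change of coordinates. Together they carry the origin of $Q$ to the origin of $S$.
\end{proof}

\section{Bounds in terms of the order}\label{sec:order}
It remains to show that polytopes with no thin direction fall short of $S$.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The volume bound is Corollary~\ref{cor:volume}. Unless $d=k=2$, the $(k,\tau)$-sequence is admissible in dimension $d$ for $\tau$ slightly below $k$. Indeed, for $k=\tau=2$ we have $x_1/x_2=7/3$ and $W_3=220.5$. So, by Proposition~\ref{prop:gap}, a polytope of maximal volume has $Q/k$ $k$-thin, and Theorem~\ref{thm:thin} applies.

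Now consider the boundary points, beginning with $d=2$. Let $w$ be the lattice width of $Q$, and let $c$ be the total lattice length of the two extreme faces in a direction attaining it. Then $b(Q)\leq c+2w$ and $cw\leq\Vol(Q)$. The parallel chord through $\0$ has length at least $c/w$ and at most $2k$. So $w\leq k$ gives $b(Q)\leq2k(k+1)$. Otherwise $k+1\leq w\leq k(k+1)$, by the volume bound and the inequality $w^2\leq\frac43\Vol(Q)$ of~\cite{FM74}. On this interval:
\[b(Q)\leq2k(k+1)^2/w+2w\leq2(k+1)^2.\]
Equality requires $Q$ to have maximal volume.

Let $d\geq3$. By Theorem~\ref{thm:thin} we may assume that $Q/k$ is not $k$-thin. Lemma~\ref{lem:count}, Proposition~\ref{prop:gap}, and~\eqref{eq:lower} give:
\[\frac{b(Q)}{b(S)}<\frac{21}{20}\,\psi\,\theta^{2^{d-2}},\qquad\text{where }\psi:=\int_{-1}^1(1+h/k)^{d-1}\,dh\geq2.\]
The following choices of $\tau$ are admissible:
\[\begin{array}{|c|c|c|c|}
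\hline
(d,k)&\tau&\theta&\psi\,\theta^{2^{d-2}}\\\hline
(3,5)&5/2&49/72&<0.94\\\hline
(4,4)&2&18/25&<0.58\\\hline
(5,3)&2&27/32&<0.64\\\hline
(8,2)&7/4&121/126&<0.49\\\hline
\end{array}\]
In each row $b(Q)<b(S)$. Raising $d$ by one multiplies the last column by at most $\frac32\theta^{2^{d-2}}<1$. With $\tau=k/2$, both $\psi$ and $\theta=(k+2)^2/(2(k+1)^2)$ decrease as $k$ grows. This covers every $(d,k)\notin\mathcal E$.
\end{proof}

\section{Bounds in terms of the maximal local index}\label{sec:index}
To complete the proof of Theorem~\ref{thm:index}, let $(d,k)\in\mathcal E$ and $m_Q\leq k$. By Theorem~\ref{thm:thin} we may assume that $Q/k$ is not $k$-thin. We shall show that even $L(Q)<b(S)$. As in~\cite{BKN16,Zou24}, we use simplices spanned by facet normals.

A \emph{circuit of rank $r$} is a minimal set of facet normals $\eta_1,\ldots,\eta_{r+1}$ that satisfies a positive linear relation. Any $r$ of them are linearly independent, and every facet normal lies in some circuit. Put $\ell_i:=l_i-\langle\eta_i,\cdot\rangle$, which is non-negative on $Q$, and write $\sum y_i\ell_i=1$. The numbers $\beta_i:=l_iy_i$ are positive and sum to one. We order them decreasingly. The next lemma is an instance of the product-sum inequalities of~\cite{Ave12,Zou24}.

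\begin{lemma}\label{lem:circuit}
We have $\beta_1\leq k/(k+1)$. If $\beta_1\leq\tau/(\tau+1)$ with $1\leq\tau\leq k$, then the $(k,\tau)$-sequence satisfies $\beta_1+\cdots+\beta_j\leq1-\sigma_j$ for all $j\leq r$.
\end{lemma}
\begin{proof}
We first show that $\beta_1\cdots\beta_j\leq k^j(1-\beta_1-\cdots-\beta_j)$. For $c\in\Z^j$ put $\phi:=\sum c_i\ell_i$. The $j$ linear forms $c_i-y_i\phi(\0)$ have determinant $1-\beta_1-\cdots-\beta_j$. If this is less than $y_1\cdots y_j$, then Minkowski's theorem gives $c\neq\0$ with $\phi(\0)\geq0$ and $|c_i-y_i\phi(\0)|<y_i$ for all $i$. It follows that $\phi<\phi(\0)+1$ on $Q$. This is impossible, since $\phi$ is integral and non-constant and $\0\in Q^\circ$.

The case $j=1$ gives $\beta_1\leq k/(k+1)$. If $j\geq2$ were the first index with $\beta_1+\cdots+\beta_j>1-\sigma_j$, then Lemma~\ref{lem:major}(1) and~\eqref{eq:sigma} would give $\beta_1\cdots\beta_j>1/X_j=k^j\sigma_j$, a contradiction.
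\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
There are two cases.
\begin{enumerate}
\item\underline{Some circuit has rank $d$.} Since $Q/k$ is not $k$-thin, $\ell_1$ takes a value of at least $l_1+2$ on $Q$. Hence $\beta_1\leq k/(k+2)$, and Lemma~\ref{lem:circuit} applies with $\tau=k/2$. Replace $\beta_d$ and $\beta_{d+1}$ by their mean.

The map $(\ell_1,\ldots,\ell_d)$ embeds $Q\cap N$ in $\{p\in\Z^d_{\geq0}:\sum\beta_ip_i\leq k\}$. For fixed $p_1,\ldots,p_{d-1}$ there are at most $\max\{0,k+\beta_d-\sum_{i<d}\beta_ip_i\}/\beta_d$ choices of $p_d$. This function is convex, so it is bounded by its means over centred unit cubes. Integrating gives:
\[L(Q)\leq\frac{(k+1/2)^d}{d!\,\beta_1\cdots\beta_d}.\]
Choose $\omega$ so that the numbers $z_i:=\max\{\beta_i,\omega\}$, $i\leq d$, sum to one. Let $g$ be the number of $i\leq d$ with $\beta_i<\omega$. Then $\sum(z_i/\beta_i-1)\leq1$, so $\prod z_i/\beta_i\leq(1+1/g)^g$. Lemma~\ref{lem:major}(2) gives $1/(\beta_1\cdots\beta_d)\leq W_d$. In the excluded case $g=d=3$, the left-hand side is at most $64<W_3$. Therefore $L(Q)\leq(k+1/2)^dW_d/d!$.

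For $d=3$ and $k=2,3,4$ we have $\tau_3=36,120,300$. This gives $L(Q)\leq421,2540,10678$, whereas $b(S)=443,2706,11027$. For $d\geq4$, equation~\eqref{eq:gap} bounds $L(Q)/\vol(S)$ by $(1+\frac1{2k})^d\theta^{2^{d-2}}$. This is less than $1.53$ for $k=2$, and less than $0.7$ for $k=3$. In both cases $L(Q)<b(S)$ by~\eqref{eq:lower}.

\item\underline{Every circuit has rank less than $d$.} Let $\nu_n$ be the largest number of lattice points of an IP-polytope with dimension at most $n$ and order at most $k$. Corollary~\ref{cor:volume} gives $\nu_n\leq(3/2)^n\cdot2k_n^2/(k\,n!)\leq2k_{n+1}$.

Let $V\subset M_\R$ be a maximal proper subspace spanned by circuits, and let $C\not\subset V$ be a circuit, say of rank $r$. Then $V$ and $C$ span $M_\R$. The projections of $Q$ defined by $V$ and by $C$ have order at most $k$, because their duals are positively spanned by facet normals of $Q$.

If $\dim V\leq d-2$, it follows that $L(Q)\leq\nu_{d-1}\nu_{d-2}$. If $\dim V=d-1$, choose $\eta_i\in C\setminus V$ with $i\leq r$. Lemma~\ref{lem:circuit} with $\tau=k$ gives $\beta_i\geq\sigma_{r-1}/2=k/(2k_r)$, so $0\leq\ell_i\leq2k_r$ on $Q$. In either case:
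\[L(Q)\leq\nu_{d-1}(2k_{d-1}+1).\]
The planar bounds and Pick's formula give $\nu_2=(k+1)^3+1$. So for $d=3$ and $k=2,3,4$ we obtain $L(Q)\leq364,1625,5166$, each less than $b(S)$. For the remaining pairs,~\eqref{eq:lower} gives $L(Q)/b(S)\leq2(k+1)(3/2)^{d-1}/s_{d-1}<1$.\qedhere
\end{enumerate}
\end{proof}

Two questions are left open. We have not decided whether the bound on the boundary points holds for the eight pairs in $\mathcal E$ under the weaker hypothesis $o_Q\leq k$. By Theorem~\ref{thm:thin}, a counterexample could have no thin direction. Also, the vertex $-k\1$ of $S(d,k)$ is not primitive. What are the exact maxima among IP-polytopes with primitive vertices?

\end{document}
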